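\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exe}[theo]{Example}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Teacher Consensus and Information Leakage:\\ A Counterexample and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The privacy cost of a label released by the Private Aggregation of Teacher Ensembles (PATE) framework depends on how the teachers vote. Saeidian, Cervia, Oechtering and Skoglund measure this cost by maximal leakage. Their main theorem states that, under log-concave noise, the leakage is Schur-concave in the histogram of known votes, and hence is largest for an even split and smallest for a unanimous vote. We show that the theorem cannot be proved as stated: with three or more classes, Schur-concavity is false for every noise density. We then give a short proof of the rest of the theorem, namely both extremal statements and Schur-concavity for two classes, for all log-concave densities. In place of Schur-concavity, we prove that moving votes to a \emph{leading} class never increases the leakage. The proof expresses the leakage through a single random variable, the noise added to the winning class, and never differentiates the leakage.
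\end{abstract}

\section{Introduction}
A classifier trained on sensitive records can reveal those records through its predictions. PATE~\cite{pate1,pate2} limits this risk by training many teachers on separate parts of the data and publishing only the winner of a noisy vote among them. When the teachers largely agree, a single vote seldom changes the winner, so one expects little to be revealed about a single record.

Saeidian, Cervia, Oechtering and Skoglund~\cite{scos} formalize this expectation using maximal leakage~\cite{iwk}. Their main result~\cite[Theorem 10]{scos} makes three assertions about noise with a log-concave density:
\begin{itemize}
\item[(A)] the leakage is a Schur-concave function of the histogram of votes known to the adversary;
\item[(B)] it is largest when these votes are spread evenly, provided the number of classes divides their number;
\item[(C)] it is smallest when these votes are unanimous.
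\end{itemize}
Assertions (B) and (C) are deduced there from (A).

No proof of the full statement exists, because \textbf{(A) is false when there are three or more classes}. The histogram $(3,3,0)$ majorizes $(3,2,1)$, so by (A) it should leak no more. Under weak noise, however, one additional vote decides the outcome at $(3,3,0)$, and has less influence at $(3,2,1)$. In this paper we determine for which numbers of classes (A) holds, and we prove (B) and (C) without it.

\subsection{Contributions}
\begin{enumerate}
\item[i)] \textbf{Refuting Schur-concavity.} For every noise density and every number of classes $m\ge3$, we give integer histograms that violate (A).
\item[ii)] \textbf{Reducing the leakage to one random variable.} The exponential of the leakage is the mean of a non-decreasing function of the noise added to the winning class. Assertion (B) then amounts to the observation that this noise is at most the largest of all the noise samples.
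\item[iii)] \textbf{Proving a corrected theorem.} Moving votes to a leading class makes the winning noise stochastically smaller. This gives (C), and it gives (A) for $m=2$. The argument replaces the three cases of partial derivatives and the six families of integrals in~\cite[Appendix B]{scos}. The data-independent guarantee for Laplace noise follows in a few lines.
\end{enumerate}

\subsection{Other Related Work}
\textbf{Subset selection.} The exponential of the leakage is the expected number of classes whose noisy count is within one of the largest. This is the expected size of the subset chosen by Gupta's selection rule. For location families with monotone likelihood ratio, that size is known to be largest at equal parameters; see Gupta~\cite{gupta} and the generalization by Gupta and Panchapakesan~\cite{gp}. Assertion (B) is therefore classical, and we contribute only a proof that avoids differentiating the expected size. We know of no earlier counterexample to (A), and of no earlier proof of (C) that does not pass through (A).

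\textbf{Origins of the techniques.} Shifting one noise variable at the price of a density ratio is the standard way to analyze the Laplace and Report-Noisy-Max mechanisms in differential privacy~\cite{dr}. That selection bias is greatest among tied candidates is familiar from work on the winner's curse; see~\cite{dlp} for a recent version. The inequality for products of log-concave factors in Appendix~\ref{app:transfer} is a basic fact of majorization theory~\cite{mo}. The two consequences of log-concavity that we use, monotone density ratios and a log-concave distribution function~\cite{bb}, are also the ones used in~\cite{scos}.

\subsection{Outline of the Paper}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:winner} introduces the winning noise and states two lemmas about it. Section~\ref{sec:analysis} contains the counterexample, the corrected theorem and the Laplace bound, and Section~\ref{sec:conclusions} closes the paper. All proofs are in the appendices. No result of~\cite{scos} is used in them.

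\section{Background}\label{sec:background}
We write $\delta_j$ for the $j$th unit vector of $\RR^m$, where $m\ge 2$. A class $i$ \emph{leads} in $v\in\RR^m$ if $v_i=\max_j v_j$; ties are allowed. A vector $w$ \emph{majorizes} $v$, written $w\succ v$, if the two have the same sum and, for every $r$, the $r$ largest entries of $w$ sum to at least as much as those of $v$. A function $\Phi$ is \emph{Schur-concave} if $w\succ v$ implies $\Phi(w)\le\Phi(v)$. A function $g\ge0$ is \emph{log-concave} if $\log g$, with values in $[-\infty,\infty)$, is concave.

\subsection{Maximal Leakage}
For random variables $X,Y$ with finite alphabets, the maximal leakage is given by~\cite[Theorem 1]{iwk}
\begin{equation}\label{eq:ml}
\LL(X\to Y)=\log\sum_y\ \max_{x:\,P_X(x)>0}P_{Y|X}(y\mid x).
\end{equation}
If the adversary already knows that $Z=z$, the same formula is applied to the law of $(X,Y)$ given $Z=z$. The result is the pointwise conditional maximal leakage $\LL(X\to Y\mid Z=z)$ of~\cite{scos}.

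\subsection{The Aggregation Mechanism}
Each of $L$ teachers votes for one of $m$ classes. Let $N_1,\dots,N_m$ be i.i.d.\ with density $g$ and distribution function $G$. On a histogram $v$, the mechanism releases
\begin{equation}
J(v)=\argmax_j\,(v_j+N_j).
\end{equation}
This makes sense for every $v\in\RR^m$, and the maximizer is almost surely unique.

\section{The Winning Noise}\label{sec:winner}
The leakage will turn out to be the logarithm of
\begin{equation}\label{eq:f}
f(v)=\sum_{j=1}^m\PP\bigl(J(v+\delta_j)=j\bigr).
\end{equation}
We study $f$ through the following variable.

\begin{defi}[Winning noise]
The winning noise at $v\in\RR^m$ is $W_v=N_{J(v)}$.
\end{defi}

\begin{lem}[Representation]\label{lem:rep}
Let $g$ be log-concave and positive on $\RR$. Then $\rho(x)=g(x-1)/g(x)$ is non-decreasing, and
\begin{equation}\label{eq:rep}
f(v)=\EE\,\rho(W_v)\qquad\text{for all }v\in\RR^m.
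\end{equation}
\end{lem}

By Lemma~\ref{lem:rep}, any change of $v$ that makes the winning noise stochastically smaller cannot increase $f$. The next lemma identifies such a change.

\begin{lem}[Transfer to a leader]\label{lem:transfer}
Let $g$ be log-concave and positive on $\RR$. Suppose that class $i$ leads in $v$, and let $w=v+\varepsilon(\delta_i-\delta_k)$ with $k\ne i$ and $\varepsilon\ge0$. Then
\begin{equation}
\PP(W_w\le s)\ge\PP(W_v\le s)\qquad\text{for all }s\in\RR.
\end{equation}
\end{lem}

Both lemmas are proved in Appendix~\ref{app:lemmas}.

\section{Leakage Analysis of the Noisy Vote}\label{sec:analysis}
\subsection{System Model}
We adopt the model of~\cite{scos}. Training is deterministic, and the adversary knows the training algorithms and all of the data $D^-$ other than one entry $D^*$. The adversary thus knows the histogram $v$ of $L-1$ of the votes, while the remaining vote may go to any class. By~\eqref{eq:ml}, the leakage of the aggregation mechanism is
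\begin{equation}\label{eq:leak}
\LL(v)=\log\sum_{j=1}^m\max_k\PP\bigl(J(v+\delta_k)=j\bigr)=\log f(v).
\end{equation}
The second equality holds because a class $j$ that wins at $v+\delta_k$ also wins at $v+\delta_j$ with the same noise. In~\cite{scos}, $v$ is written $v^-$ and $\LL(v)$ is written $\LL(V(x_i')\to Y_i'\mid V^-(x_i')=v^-)$. Permuting the entries of $v$ does not change $\LL(v)$.

\subsection{Dependence of the Leakage on the Votes}
\subsubsection{Failure of Schur-concavity}
We start with an instance that can be checked by hand.

\begin{exe}\label{ex:uniform}
Take $m=3$, $L=7$, and noise uniform on $[-\frac12,\frac12]$, which is log-concave. A lead of one vote is almost surely decisive, and a tie between two classes is broken evenly. Hence
\begin{equation}
f(3,2,1)=1+\tfrac12+0=\tfrac32,\qquad f(3,3,0)=1+1+0=2.
\end{equation}
Since $(3,3,0)\succ(3,2,1)$, the leakage is not Schur-concave.
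\end{exe}

No choice of noise density avoids this.

\begin{prop}\label{prop:false}
Let $m\ge3$ and let $g$ be any density. Put
\begin{equation}
a_n=(3n,2n,n,0,\dots,0),\qquad b_n=(3n,3n,0,0,\dots,0).
\end{equation}
Then $b_n\succ a_n$, but $\LL(b_n)>\LL(a_n)$ for all sufficiently large integers $n$.
\end{prop}

The proof is in Appendix~\ref{app:false}. Taking $n$ to be a multiple of $m$ shows that assuming $m\mid L-1$ does not help.

\begin{exe}
Take $m=3$, $L=241$, and Laplace noise $g(x)=\frac\gamma2e^{-\gamma|x|}$ with $\gamma=0.1$. For $x\ge0$ we have $q(x):=\PP(N_2-N_1>x)=\frac14(2+\gamma x)e^{-\gamma x}$. Comparing classes two at a time gives
\begin{align}
f(120,80,40)&\le1+q(39)+q(79)<1.031,\\
f(120,120,0)&\ge2\bigl(1-q(1)-q(121)\bigr)>1.049.
\end{align}
\end{exe}

\begin{rem}
The argument in~\cite[Appendix B]{scos} sorts $v$ in non-increasing order and then tests Schur's derivative condition on coordinates $1$ and $2$ only. Symmetry justifies either of these reductions, but not both at once. The computation there consequently concerns only transfers between the two largest counts, whereas $b_n$ arises from $a_n$ by a transfer from the third count to the second.
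\end{rem}

\subsubsection{A valid form of the privacy--accuracy synergy}
Agreement does protect privacy, provided that it forms around a class that is already ahead.

\begin{theo}\label{theo:main}
Let the noise have any log-concave density, and let $v\in\RR^m$.
\begin{enumerate}
\item[(i)] $\LL(v)\le\LL(c,\dots,c)$ for every $c\in\RR$.
\item[(ii)] If class $i$ leads in $v$, then $\LL\bigl(v+\varepsilon(\delta_i-\delta_k)\bigr)\le\LL(v)$ for all $k\ne i$ and $\varepsilon\ge0$.
\end{enumerate}
Consequently, for every non-negative $v$ with sum $L-1$ and every class $j$,
\begin{equation}\label{eq:extremes}
\LL\bigl((L-1)\delta_j\bigr)\ \le\ \LL(v)\ \le\ \LL\Bigl(\frac{L-1}{m},\dots,\frac{L-1}{m}\Bigr).
\end{equation}
Moreover, $\LL$ is Schur-concave when $m=2$.
\end{theo}

The proof is in Appendix~\ref{app:main}. Inequality~\eqref{eq:extremes} contains (B) and (C). Together with Proposition~\ref{prop:false}, the theorem shows that (A) holds for all $L$ if and only if $m=2$. The proposition also shows that, in (ii), the requirement that class $i$ leads cannot be dropped.

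\subsubsection{Data-independent bound}
The data-independent guarantees of~\cite{scos} depend only on (B), so they remain valid. They can also be read off from~\eqref{eq:rep}.

\begin{cor}\label{cor:laplace}
Let $g(x)=\frac\gamma2e^{-\gamma|x|}$, let $Y$ be the label released for one query, and let $v$ be the histogram of known votes when $D^-=d^-$. Then
\begin{equation}\label{eq:laplace}
\LL(D^*\to Y\mid D^-=d^-)\le\LL(v)\le\log\Bigl(m\int_\RR g(x-1)G(x)^{m-1}\,dx\Bigr)\le\gamma.
\end{equation}
The middle inequality is an equality when all entries of $v$ are equal.
\end{cor}

The proof is in Appendix~\ref{app:laplace}. The expression inside the logarithm is the integral evaluated in closed form in~\cite[Proposition 12]{scos}, and the final bound is~\cite[Theorem 13]{scos}.

\section{Conclusions}\label{sec:conclusions}
With three or more classes, majorization is not the right notion of consensus for the leakage of PATE, since concentrating votes on a runner-up can turn a clear decision into a close one. Concentrating votes on a leader never increases the leakage, and the even and unanimous histograms are the two extremes. These positive statements all follow by comparing the noise that the winning class receives.

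\appendices
\section{Proofs for Section~\ref{sec:winner}}\label{app:lemmas}
\subsection{Proof of Lemma~\ref{lem:rep}}
The increments of the concave function $\log g$ are non-increasing, so $\rho$ is non-decreasing. Giving class $j$ one more vote has the same effect as replacing $N_j$ by $N_j+1$, whose density is $g(x-1)=\rho(x)g(x)$. Therefore
\begin{equation}
\PP\bigl(J(v+\delta_j)=j\bigr)=\EE\bigl[\rho(N_j)\,\mathbf 1\{J(v)=j\}\bigr].
\end{equation}
Summing over $j$ gives~\eqref{eq:rep}. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}
Fix $s$. We split each noise sample into a part below $s$ and a part above $s$. Take $2m$ independent variables as follows:
\begin{itemize}
\item $A_j$ is a noise sample conditioned to be at most $s$; its distribution function is $H(x)=\min\{G(x)/G(s),1\}$;
\item $B_j$ is a noise sample, replaced by $-\infty$ if it is at most $s$; its distribution function is $\max\{G(x),G(s)\}$.
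\end{itemize}
The product of these two distribution functions is $G$, so we may take $N_j=\max\{A_j,B_j\}$. Put
\begin{equation}
M_v=\max_j\,(v_j+A_j),\qquad R_v=\max_{j\ne i}\,(v_j+B_j).
\end{equation}
Apart from ties, which have probability zero, $W_v\le s$ holds exactly when the largest noisy count comes from one of the $A_j$, that is, when $v_j+B_j<M_v$ for all $j$. Since class $i$ leads, $M_v\le v_i+s$, so the condition for $j=i$ says precisely that $B_i=-\infty$. By independence,
\begin{equation}\label{eq:split}
\PP(W_v\le s)=G(s)\,\PP(R_v<M_v).
\end{equation}
Class $i$ also leads in $w$, so~\eqref{eq:split} holds for $w$ as well.

Clearly $R_w\le R_v$. We claim that $M_w$ is stochastically at least $M_v$. The ratio $G(x)/g(x)=\int_0^\infty g(x-a)/g(x)\,da$ is non-decreasing in $x$, because its integrand is. Hence $\log G$ is concave, and so is $\log H$. As $t-v_i\le t-v_k$, this concavity gives
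\begin{equation}
H(t-v_i-\varepsilon)\,H(t-v_k+\varepsilon)\le H(t-v_i)\,H(t-v_k)\qquad\text{for all }t.
\end{equation}
Since $\PP(M_v\le t)=\prod_jH(t-v_j)$, the claim follows. Finally, $R_v$ is independent of $M_v$ and $M_w$, so
\begin{equation}
\PP(R_w<M_w)\ge\PP(R_v<M_w)\ge\PP(R_v<M_v),
\end{equation}
and~\eqref{eq:split} completes the proof. \hfill\IEEEQED

\section{Proof of Theorem~\ref{theo:main}}\label{app:main}
Suppose first that $g$ is positive on $\RR$. For every $v$,
\begin{equation}
W_v\le\max_jN_j=W_{(c,\dots,c)}.
\end{equation}
Thus (i) follows from Lemma~\ref{lem:rep}, and (ii) follows from Lemmas~\ref{lem:rep} and~\ref{lem:transfer}.

For general $g$, replace $N_j$ by $N_j+\sigma Z_j$, where the $Z_j$ are independent standard Gaussian variables, independent of the noise. The new density is positive. It is also log-concave, since the convolution of two log-concave densities is log-concave~\cite{prekopa}. On any fixed histogram the original winner is almost surely unique, so it remains the winner for all sufficiently small $\sigma$. By bounded convergence, each term of~\eqref{eq:f} tends to its original value as $\sigma\to0$. Hence (i) and (ii) pass to the limit.

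The upper bound in~\eqref{eq:extremes} is (i). For the lower bound, choose a leading class $i$ and move to it all the votes of the other classes, one class at a time. Class $i$ leads throughout, so (ii) and symmetry give $\LL(v)\ge\LL((L-1)\delta_i)=\LL((L-1)\delta_j)$.

Lastly, let $m=2$ and $w\succ v$. After sorting both vectors in non-increasing order, $w=v+\varepsilon(\delta_1-\delta_2)$ with $\varepsilon\ge0$, and (ii) gives $\LL(w)\le\LL(v)$. \hfill\IEEEQED

\section{Proofs of the Counterexample and the Laplace Bound}
\subsection{Proof of Proposition~\ref{prop:false}}\label{app:false}
The first three partial sums are $3n,6n,6n$ for $b_n$ and $3n,5n,6n$ for $a_n$, so $b_n\succ a_n$. Let $\Delta=N_2-N_1$. In $a_n$, each class $j\neq1$ trails class $1$ by at least $n-1$ even after receiving the extra vote. Hence
\begin{equation}
f(a_n)\le1+(m-1)\,\PP(\Delta>n-1)\longrightarrow1.
\end{equation}
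For $b_n$, keep only the terms $j=1,2$ of~\eqref{eq:f}. A union bound and the symmetry of $\Delta$ give
\begin{equation}
f(b_n)\ge2\bigl[1-\PP(\Delta>1)-(m-2)\,\PP(\Delta>3n+1)\bigr]\longrightarrow1+\PP(|\Delta|\le1).
\end{equation}
The last probability is positive, because some interval of length one has positive probability under $g$. Thus $f(b_n)>f(a_n)$ for all large $n$. \hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:laplace}}\label{app:laplace}
Given $D^-=d^-$, every value of $D^*$ produces a histogram of the form $v+\delta_k$. Comparing~\eqref{eq:ml} with~\eqref{eq:leak} gives the first inequality in~\eqref{eq:laplace}. By Lemma~\ref{lem:rep}, $f(v)\le\EE\,\rho(\max_jN_j)$, with equality for constant $v$. Since $\max_jN_j$ has density $mgG^{m-1}$, this is the second inequality. The third holds because $\rho(x)=e^{\gamma(|x|-|x-1|)}\le e^\gamma$. \hfill\IEEEQED

\end{document}
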